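\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\hw}{\widehat w}
\newcommand{\hs}{\widehat s}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1 -} }

\begin{document}

\title[Monotonicity and convexity for the simple equation]
{A short proof of monotonicity and convexity for the simple equation of the Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieb's simple equation assigns a density $\rho(e)$ to each value $e$ of the energy per particle of a Bose gas. Carlen, Jauslin and Lieb proved that $\rho(e)$ is continuously differentiable and strictly increasing for small and for large $e$, and that $\rho e(\rho)$ is convex for small $e$. We obtain monotonicity and convexity from one elementary energy estimate, applied to the first and to the second derivative of the equation. The positivity behind this estimate also shows that the solution is smooth in $e$ at all energies. The proof uses neither the spatial decay of the solution nor $L^p$ bounds for the inverse of the linearized operator. It assumes less about the potential and gives monotonicity on larger intervals. We also correct an upper bound on $d\rho/de$ in the original statement.
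\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the dependence on $e>0$ of the solution $(\rho,u)$ of
\begin{equation}\label{simp}
(-\Delta+4e+v)u=v+2e\rho\,u*u,\qquad \frac{2e}{\rho}=\int(1-u)v\,dx
\end{equation}
on $\R^3$. Lieb \cite{Li63} proposed this {\em simple equation} as an approximate description of the ground state of bosons with pair potential $v$. In it, $\rho$ is the density, $e$ is the energy per particle, and $1-u$ is a pair correlation function. We assume throughout that $v$ is non-negative, even and not almost everywhere zero, and that
\begin{equation}\label{hyp}
(1+|x|^4)v\in L^1(\R^3),\qquad v\in L^2(\R^3).
\end{equation}
The only fact about \eqref{simp} that we take from the literature is the one that defines $\rho(e)$ \cite[Theorems 1.1 and 1.3]{CJL20}: {\em for each $e>0$, exactly one pair $(\rho,u)$ with $\rho>0$, $u\in L^1(\R^3)$ and $0\leq u\leq1$ solves \eqref{simp}.} By uniqueness, $u$ is even. Primes will denote derivatives in $e$.

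In a repulsive gas the energy should increase with the density, and the compressibility should be positive. This led Carlen, Jauslin and Lieb \cite{CJL20} to conjecture that $\rho(e)$ is strictly increasing and that $\rho e(\rho)$ is convex. For radial $v$ with $(1+|x|^4)v\in L^1\cap L^2$, their monotonicity theorem \cite[Theorem 1.3]{CJL21} states that $\rho$ is $C^1$ and strictly increasing, and that $u$ is $C^1$ with values in $L^2$, on the intervals
\begin{equation}\label{old}
e<e_\star:=\frac{\sqrt2\,\pi^3}{\|v\|_1^2}\qquad\text{and}\qquad e>\frac{8\|v\|_2^4}{\pi^4}.
\end{equation}
It includes an upper bound on $\rho'$, to which we return below. Their convexity theorem \cite[Theorem 1.5]{CJL21} states that $\rho e(\rho)$ is convex for $e<e_\star$ if also $(1+|x|^3)v\in L^8$. These results are discussed in \cite{Ja22,Ja23}, and \cite{CJL21} is still the reference for monotonicity in the recent work of Bahri and Jauslin on hard cores \cite{BJ26}.

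The proofs in \cite{CJL21} solve for $u'$ by inverting the linearized operator $-\Delta+v+4e(1-\rho u\,*)$, which has no spectral gap. Monotonicity requires mapping and continuity properties of this inverse, a separate proof that $e\rho(e)$ increases, and a uniform $|x|^{-4}$ bound on $u$ to control difference quotients. Convexity requires in addition a Hardy--Littlewood--Sobolev inequality for functions of mean zero, proved with Lorentz norms.

We take as the unknown the probability density proportional to $v(1-u)$. This function is dominated by a multiple of $v$, so its decay is known in advance. Its equation is coercive in $L^2(dx/v)$, and $\rho$ appears in it as an additive constant. Differentiability then comes from the implicit function theorem, and bounds on the derivatives come from the Cauchy--Schwarz inequality.

\subsection{Main results}

\begin{theorem}[Monotonicity]\label{mon}
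The maps $e\mapsto\rho(e)$ and $e\mapsto u\in H^1(\R^3)$ are $C^\infty$ on $(0,\infty)$. We have $\rho'(e)>0$ whenever
\begin{equation}\label{new}
e<\frac{55\pi^4}{\|v\|_1^2}\qquad\text{or}\qquad e>\frac{2\|v\|_2^4}{\pi^4},
\end{equation}
and in particular on the intervals \eqref{old}. For $e<e_\star$,
\begin{equation}\label{slope}
\frac59\,\frac\rho e\leq\rho'\leq\frac{11}{10}\,\frac\rho e.
\end{equation}
\end{theorem}

\begin{theorem}[Convexity]\label{conv}
Let $e(\rho)$ be the inverse of the restriction of $\rho(e)$ to $(0,e_\star)$. Then $\frac{d^2}{d\rho^2}\big(\rho e(\rho)\big)>0$.
\end{theorem}

One clause of \cite[Theorem 1.3]{CJL21} is false as printed, namely that $\rho'\leq16/\|v\|_1$ for $e<e_\star$. It is deduced there from two inequalities. The first, $\rho'\leq4\rho/e$, is sharpened by \eqref{slope}. The second, $\rho\leq4e/\|v\|_1$, is quoted from \cite[(1.21)]{CJL20} and fails for strong potentials. The bound on $\rho'$ becomes true if $\|v\|_1$ is replaced by $4\pi a_0$, where $a_0$ is the scattering length (see \cite[Appendix C]{LSSY05}):
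\begin{equation}\label{scat}
4\pi a_0:=\inf_{\phi\in H^1(\R^3)}\int\big(|\nabla\phi|^2+v|1-\phi|^2\big)\,dx.
\end{equation}

\begin{proposition}[Upper bound on $\rho'$]\label{upper}
Let $e<e_\star$.
\begin{enumerate}
\item[(a)] If $\rho(e)\leq4e/\|v\|_1$, then $\rho'(e)\leq16/\|v\|_1$.
\item[(b)] In all cases, $\rho'(e)\leq\frac{11}5(4\pi a_0)^{-1}$.
\item[(c)] If $v$ is supported in the unit ball and $\|v\|_1\geq400$, then $\rho'(e)>16/\|v\|_1$ for all sufficiently small $e$.
\end{enumerate}
\end{proposition}

\begin{remark}
We do not settle either conjecture at all densities for general $v$. Nor do we revisit the results of \cite{CJL21} on the decay of $u$ or on observables other than the energy.
\end{remark}

\subsection{Tools for the proofs: a change of unknown and an energy estimate}

Set
\[
w:=\rho u,\qquad s:=\frac{\rho}{2e}\,v(1-u).
\]
Both functions are even and non-negative, and \eqref{simp} becomes
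\begin{equation}\label{sw}
2es=v(\rho-w),\qquad\int s\,dx=1,\qquad(-\Delta+4e)w=2e(s+w*w).
\end{equation}
As in \cite{Li63,CJL20,CJL21}, we solve the last equation in Fourier space. With $\widehat f(k)=\int\exp(ik\cdot x)f(x)\,dx$ and $\kappa:=|k|/(2\sqrt e)$, it reads
\begin{equation}\label{quad}
\hs=2(1+\kappa^2)\hw-\hw^2.
\end{equation}
At $k=0$ this gives $\hw(0)=1$. Hence $\hs$ and $\hw$ take values in $[-1,1]$, and
\begin{equation}\label{r}
r:=1+\kappa^2-\hw=\sqrt{(1+\kappa^2)^2-\hs}\ \geq\ r_0:=\sqrt{(1+\kappa^2)^2-1}.
\end{equation}
Where $\hw<0$ we have $(1-\hw)^2=1-\hs+2\kappa^2\hw\leq2$. Therefore, for all $k$,
\begin{equation}\label{onew}
0\leq1-\hw\leq\min\{r,\sqrt2\}.
\end{equation}
We abbreviate $\av F:=(2\pi)^{-3}\int F(k)\,dk$.

Let $\cH$ be the Hilbert space of real even functions $f$ that vanish where $v$ does and satisfy $\|f\|_v^2:=\int f^2/v\,dx<\infty$. Denote its inner product by $(\cdot,\cdot)_v$. By \eqref{hyp} and the inequalities of H\"older and Sobolev,
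\begin{equation}\label{embed}
\begin{gathered}
\int(1+|x|^2)|f|\,dx\leq C\|f\|_v,\\
\int|f\phi|\,dx\leq\|f\|_v\|v\|_2^{1/2}\|\phi\|_4\leq C\|f\|_v\|\phi\|_{H^1}.
\end{gathered}
\end{equation}
Thus $\cH$ embeds in $L^1\cap H^{-1}$, and $\cH_0:=\{f\in\cH:\int f\,dx=0\}$ is a closed subspace. Since $0\leq s\leq\rho v/(2e)$, we have $s\in\cH$. Since $\hw=\hs/(1+\kappa^2+r)$, we then have $w\in H^1$. Multiplying the first equation in \eqref{sw} by $s/v$, integrating, and using \eqref{quad}, we get
\begin{equation}\label{rho}
\rho=2e\|s\|_v^2+\av{\hs\hw}
=2e\|s\|_v^2+2\av{\kappa^2\hw^2}+\av{\hw^3}+2\av{\hw^2(1-\hw)}.
\end{equation}
All four terms on the right are non-negative, because $\av{\hw^3}=\int w\,(w*w)\,dx$.

Three lemmas are needed. They are proved in Sections \ref{sec:smooth} and \ref{sec:energy}. The first permits us to differentiate \eqref{simp}, \eqref{sw} and \eqref{quad} in $e$.

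\begin{lemma}\label{smooth}
The maps $e\mapsto s\in\cH$, $e\mapsto w\in H^1$ and $e\mapsto\rho$ are $C^\infty$ on $(0,\infty)$.
\end{lemma}

The second is the energy estimate. It and the third lemma involve the integrals
\[
J:=\av{\hw^4/r},\qquad Z:=\av{\hw^2(1-\hw)^2/r}.
\]

\begin{lemma}\label{energy}
Let $f\in\cH_0$, let $\phi\in H^1$ be real and even, and let $c\in\R$. Suppose that
\[
2ef=v(c-\phi)\qquad\text{and}\qquad\widehat f=2(r\widehat\phi-b)
\]
for a function $b$ with $\av{b^2/r}<\infty$. Then
\[
\av{r\widehat\phi^2}\leq\av{b^2/r}\qquad\text{and}\qquad
\big|c-2\av{\hw b}\big|\leq\sqrt{J\av{b^2/r}}.
\]
\end{lemma}

\begin{lemma}\label{ints}
Let $\epsilon:=2(2e)^{3/2}/\pi^2$. Then
\begin{equation}\label{small}
\av{\hw^2}\leq\frac{16\epsilon}{105},\qquad
\av{\hw^2/r}\leq\frac\epsilon{15},\qquad
Z\leq\frac{2\epsilon}{15},\qquad
\sqrt{JZ}\leq\frac\epsilon{21},
\end{equation}
and
\begin{equation}\label{large}
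2\av{\hw^2}+\sqrt{JZ}\leq\frac{1+\sqrt2}{2\pi}\,(2e)^{3/4}\|s\|_2.
\end{equation}
\end{lemma}

\section{The first derivative -- Proof of Theorem \ref{mon}}

Since $u=w/\rho$, the smoothness is contained in Lemma \ref{smooth}. Put $m:=w-ew'$. Applying $1-e\partial_e$ to $2es=v(\rho-w)$, and $-e\partial_e$ to \eqref{quad}, we obtain
\begin{equation}\label{first}
\begin{gathered}
2e(-es')=v(\rho-e\rho'-m),\\
-e\hs\,'=2\kappa^2\hw-2re\hw'=2\big(r\widehat m-\hw(1-\hw)\big).
\end{gathered}
\end{equation}
Also $\int s'\,dx=0$. So Lemma \ref{energy} applies with $f=-es'$, $\phi=m$, $c=\rho-e\rho'$ and $b=\hw(1-\hw)$, and gives
\begin{equation}\label{key}
\av{r\widehat m^2}\leq Z,\qquad
\Big|\rho-e\rho'-2\av{\hw^2(1-\hw)}\Big|\leq\sqrt{JZ}.
\end{equation}
The remaining claims are read off from the second inequality.

\step1 {\em Small $e$.} We have $1=(\int s\,dx)^2\leq\|v\|_1\|s\|_v^2$. Thus \eqref{key}, \eqref{rho} and \eqref{small} yield
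\begin{equation}\label{lower}
e\rho'\geq2e\|s\|_v^2-\sqrt{JZ}\geq\frac{2e}{\|v\|_1}-\frac\epsilon{21}.
\end{equation}
The right side is positive if $e\|v\|_1^2<441\pi^4/8$, and $441/8>55$.

\step2 {\em Large $e$.} Since $\|s\|_2\leq\rho\|v\|_2/(2e)$, \eqref{key}, \eqref{large} and $\av{\hw^3}\geq0$ yield
\[
e\rho'\geq\rho-2\av{\hw^2}-\sqrt{JZ}
\geq\rho\left(1-\frac{(1+\sqrt2)\|v\|_2}{2\pi(2e)^{1/4}}\right).
\]
If $e>2\|v\|_2^4/\pi^4$, the last fraction is less than $(1+\sqrt2)/(2\sqrt2)<1$.

\step3 {\em Proof of \eqref{slope}.} For $e<e_\star$ we have $\epsilon\|v\|_1/(2e)<2^{7/4}/\sqrt\pi<2$. By \eqref{simp} and \eqref{lower}, it follows that
\begin{equation}\label{star}
\rho\geq\frac{2e}{\|v\|_1}>\frac\epsilon2,\qquad e\rho'>\frac{19\epsilon}{42}.
\end{equation}
By \eqref{key} and \eqref{small}, $-\frac1{21}\epsilon\leq\rho-e\rho'\leq\frac{37}{105}\epsilon$. Hence
\[
e\rho'\leq\left(1+\tfrac2{21}\right)\rho\leq\tfrac{11}{10}\rho,\qquad
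\rho\leq\left(1+\tfrac{74}{95}\right)e\rho'\leq\tfrac95\,e\rho',
\]
as claimed. \qed

\section{The second derivative -- Proof of Theorem \ref{conv}}

Let $e<e_\star$. As in \cite{CJL21}, the identity
\[
\frac{d^2}{d\rho^2}\big(\rho e(\rho)\big)=\frac{2(\rho')^2-\rho\rho''}{(\rho')^3}
\]
reduces the theorem to $\rho\rho''<2(\rho')^2$. The second derivative of \eqref{quad} is quadratic in $y:=e\hw'=\hw-\widehat m$, so we begin with a pointwise bound on $y$.

\step1 {\em We show that}
\begin{equation}\label{y}
|y|\leq1-\hw.
\end{equation}
Let $g:=1-u$, $q:=w*w/\rho$, $p:=e\rho'/\rho$ and $L:=-\Delta+v+4e$. Equation \eqref{simp} and its derivative are
\[
Lg=2e(2-q),\qquad L(eg')=2e\left(2u-(3-p)q+\frac2\rho\,w*m\right).
\]
We have $|p-1|\leq\frac12$ by \eqref{slope}. By \eqref{small}, \eqref{key} and \eqref{star},
\[
0\leq q\leq\frac{\av{\hw^2}}\rho<\frac13,\qquad
\frac2\rho|w*m|\leq\frac2\rho\sqrt{\av{\hw^2/r}\av{r\widehat m^2}}
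<\frac{4\sqrt2}{15}<\frac12.
\]
Both $2u$ and $(3-p)q$ lie in $[0,2]$, and therefore $|L(eg')|\leq5e\leq\frac32Lg$.

The weak maximum principle now gives $|eg'|\leq\frac32g$. Indeed, for either choice of sign, $F:=\frac32g\pm eg'$ belongs to $\frac32+H^1$, so its negative part $F_-$ belongs to $H^1\cap L^1$. Pairing $F_-$ with the bounded function $LF\geq0$ gives $\int(|\nabla F_-|^2+(v+4e)F_-^2)\,dx\leq0$, and so $F_-=0$.

From $s=\rho vg/(2e)$ we deduce $|es'|\leq(|p-1|+\frac32)s\leq2s$. Since $s'$ is even and has integral zero,
\[
|e\hs\,'(k)|=\left|\int(1-\cos(k\cdot x))\,es'(x)\,dx\right|\leq2(1-\hs(k)).
\]
By \eqref{first}, $ry=\frac12e\hs\,'+\kappa^2\hw$, and by \eqref{onew}, $|\hw|\leq1+\hw$. Using \eqref{quad}, we find
\[
r|y|\leq1-\hs+\kappa^2(1+\hw)=r(1-\hw),
\]
which is \eqref{y}.

\step2 {\em The bound on $\rho''$.} Multiplied by $e$, \eqref{quad} reads $e\hs=(2e+\frac12|k|^2)\hw-e\hw^2$. Differentiate this equation and $2es=v(\rho-w)$ twice. For $f:=e(es)''\in\cH_0$ the result is
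\[
2ef=v(e^2\rho''-e^2w''),\qquad\widehat f=2(re^2\hw''-b),
\]
where $b:=-yh$ and $h:=2(1-\hw)-y$. By \eqref{y} and \eqref{onew}, $0\leq h\leq3(1-\hw)\leq3r$. Since $-\hw y\leq\frac14(\hw-y)^2=\frac14\widehat m^2$, this implies
\[
\hw b\leq\tfrac34r\widehat m^2,\qquad|b|\leq3(1-\hw)|\hw|+3r|\widehat m|.
\]
With the first inequality in \eqref{key}, we get $2\av{\hw b}\leq\frac32Z$ and $\av{b^2/r}^{1/2}\leq6\sqrt Z$. Now Lemma \ref{energy}, \eqref{small} and \eqref{star} give
\[
e^2\rho''\leq\frac32Z+6\sqrt{JZ}\leq\frac{17\epsilon}{35}
<\frac{102}{95}\,e\rho'<\frac{11}{10}\,e\rho'.
\]
Finally $\rho\leq\frac95e\rho'$ by \eqref{slope}, so that $\rho\rho''<\frac{99}{50}(\rho')^2<2(\rho')^2$. \qed

\section{Smooth dependence on $e$ -- Proof of Lemma \ref{smooth}}\label{sec:smooth}

For $e>0$ and $\sigma\in\cH$ with $\int\sigma\,dx=1$ and $\widehat\sigma\leq(1+\kappa^2)^2$, define $W=W(e,\sigma)\in H^1$ by
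\[
\widehat W:=1+\kappa^2-R=\frac{\widehat\sigma}{1+\kappa^2+R},\qquad
R:=\sqrt{(1+\kappa^2)^2-\widehat\sigma}.
\]
Define $\Phi(e,\sigma)$ in the dual of $\cH_0$ by
\[
\Phi(e,\sigma)f:=2e(\sigma,f)_v+\int W(e,\sigma)f\,dx.
\]
By \eqref{r} and \eqref{sw}, $W(e,s(e))=w(e)$ and $\Phi(e,s(e))=0$ for every $e>0$. Fix $e_0>0$, and let $\sigma$ range over the affine space $s(e_0)+\cH_0$.

\step1 {\em $W$ and $\Phi$ are defined and smooth near $(e_0,s(e_0))$.} We have $r_0=|k|\sqrt{|k|^2+8e}/(4e)$ and $R=r_0\sqrt{1+Q}$, where
\[
Q:=\frac{1-\widehat\sigma}{r_0^2}
=\frac{16e^2}{|k|^2+8e}\int\frac{1-\cos(k\cdot x)}{|k|^2}\,\sigma(x)\,dx.
\]
By \eqref{embed}, the integral is a bounded linear map from $\cH$ to $L^\infty$. Thus $Q$ is a smooth $L^\infty$-valued function of $(e,\sigma)$. It is non-negative at $(e_0,s(e_0))$, so $Q\geq-\frac12$ in a neighborhood, and there $\sqrt{1+Q}$ is smooth in $L^\infty$ as well. The same then holds for
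\[
D:=\frac{1+\kappa^2}{1+|k|^2}+\frac{r_0}{1+|k|^2}\sqrt{1+Q},
\]
and also for $D^{-1}$, since $D\geq\min\{1,(4e)^{-1}\}$. As $\widehat W=D^{-1}\widehat\sigma/(1+|k|^2)$ and $\cH$ embeds in $H^{-1}$, the map $W$ is smooth with values in $H^1$. By \eqref{embed}, $\Phi$ is smooth too.

\step2 {\em Conclusion.} The derivative of $\Phi$ in $\sigma$ at $(e_0,s(e_0))$ is the bounded bilinear form
\[
(f_1,f_2)\mapsto2e_0(f_1,f_2)_v+\av{\widehat f_1\widehat f_2/(2r)}
\]
on $\cH_0$. It is coercive, and so it defines an isomorphism of $\cH_0$ onto its dual. The implicit function theorem provides a smooth curve $\sigma(e)$ with $\Phi(e,\sigma(e))=0$ for $e$ near $e_0$.

We identify this curve by the usual uniqueness argument for monotone operators \cite{Mi62}. Evaluating $\Phi(e,\sigma(e))-\Phi(e,s(e))=0$ on $\sigma(e)-s(e)\in\cH_0$ gives
\[
2e\|\sigma-s\|_v^2+\av{(\widehat\sigma-\hs)\big(\widehat W(e,\sigma)-\widehat W(e,s)\big)}=0.
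\]
At each $k$, $\widehat W$ is an increasing function of $\widehat\sigma$, so the second term is non-negative. Hence $s(e)=\sigma(e)$ is smooth near $e_0$. So is $w=W(e,s)$, and by \eqref{rho} so is $\rho$. \qed

\section{The energy estimate -- Proof of Lemmas \ref{energy} and \ref{ints}}\label{sec:energy}

\begin{proof}[Proof of Lemma \ref{energy}]
The integrals below converge absolutely, because $f,s\in H^{-1}$, $\phi,w\in H^1$ and $r\leq2+\kappa^2$. Since $\int f\,dx=0$,
\[
0\leq2e\|f\|_v^2=\int f(c-\phi)\,dx=-\av{\widehat f\widehat\phi}
=2\av{b\widehat\phi}-2\av{r\widehat\phi^2}.
\]
The first claim follows by the Cauchy--Schwarz inequality. Next, $\int s(c-\phi)\,dx$ and $\int f(\rho-w)\,dx$ both equal $2e(s,f)_v$. As $\hs-2r\hw=\hw^2$ by \eqref{quad}, this gives
\[
c=\av{\hs\widehat\phi-\widehat f\hw}=2\av{\hw b}+\av{\hw^2\widehat\phi}.
\]
The square of the last term is at most $J\av{r\widehat\phi^2}\leq J\av{b^2/r}$.
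\end{proof}

\begin{proof}[Proof of Lemma \ref{ints}]
Let $\omega:=(1+\kappa^2+r_0)^{-1}$. By \eqref{r}, $|\hw|\leq|\hs|\omega\leq\omega\leq1$. The substitution $\kappa=\sqrt2\sinh\theta$ gives $r_0=\sinh2\theta$, $\omega=\exp(-2\theta)$ and, for radial $F$,
\[
\av F=\frac{4e^{3/2}}{\pi^2}\int_0^\infty F\kappa^2\,d\kappa
=\epsilon\int_0^\infty F\,r_0\sinh\theta\,d\theta.
\]
Therefore, for $n\geq1$,
\[
\av{\omega^n/r_0}=\frac\epsilon{4n^2-1},\qquad
\av{\omega^2/r_0^2}=\epsilon\int_0^\infty\frac{\exp(-4\theta)}{2\cosh\theta}\,d\theta\leq\frac\epsilon8.
\]
In particular $\av{\hw^2/r}\leq\epsilon/15$ and $J\leq\epsilon/63$. By \eqref{onew}, $Z\leq2\epsilon/15$, and so $JZ\leq2\epsilon^2/945<(\epsilon/21)^2$. Since $2r_0\omega=1-\omega^2$,
\[
\av{\hw^2}\leq\av{\frac{\omega-\omega^3}{2r_0}}
=\frac\epsilon2\left(\frac13-\frac1{35}\right)=\frac{16\epsilon}{105}.
\]
This proves \eqref{small}. The same pointwise bounds show that each of $2\av{\hw^2}$, $J$ and $Z/2$ is at most
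\[
\av{|\hs|\omega/r_0}\leq\|s\|_2\sqrt{\epsilon/8}=\frac{(2e)^{3/4}}{2\pi}\|s\|_2,
\]
and \eqref{large} follows.
\end{proof}

\section{The size of $\rho'$ -- Proof of Proposition \ref{upper}}

Part (a) is immediate from \eqref{slope}. For (b), keep the first two of the four terms in \eqref{rho} and use \eqref{scat}:
\[
\rho\geq\frac{\rho^2}{2e}\int\big(v(1-u)^2+|\nabla u|^2\big)\,dx
\geq\frac{\rho^2}{2e}\,4\pi a_0.
\]
Thus $\rho/e\leq2/(4\pi a_0)$, and \eqref{slope} gives the claim.

For (c), the last equation in \eqref{sw} gives $w\geq2e(-\Delta+4e)^{-1}s$, and $s$ is a probability density on the unit ball. So for almost every $x$ in that ball,
\begin{equation}\label{ball}
\rho\geq w(x)\geq2e\int\frac{\exp(-2\sqrt e\,|x-z|)}{4\pi|x-z|}\,s(z)\,dz
\geq\frac{e\exp(-4\sqrt e)}{4\pi}.
\end{equation}
By \eqref{slope}, $\liminf_{e\to0}\rho'(e)\geq5/(36\pi)>16/400\geq16/\|v\|_1$. \qed

\begin{remark}
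It is pointed out in \cite{BJ26} that $e_\star$ tends to zero as $v$ approaches a hard core. The bound $e\rho'\geq\rho-\frac{37}{105}\epsilon$, which holds for all $e$ by \eqref{key} and \eqref{small}, does not deteriorate in this limit. Combined with \eqref{ball}, it shows that $\rho'>0$ on an interval $(0,e_1)$ that is the same for all potentials supported in the unit ball.
\end{remark}

\begin{thebibliography}{LSSY05}

\bibitem[BJ26]{BJ26}
M.~E.~H. Bahri and I.~Jauslin, \emph{The Lee--Huang--Yang formula in the hard-core Simplified Approach to the Bose gas}, arXiv:2611.05293.

\bibitem[CJL20]{CJL20}
E.~A. Carlen, I.~Jauslin and E.~H. Lieb, \emph{Analysis of a simple equation for the ground state energy of the Bose gas}, Pure Appl. Anal. \textbf{2} (2020), 659--684; arXiv:1912.04987.

\bibitem[CJL21]{CJL21}
E.~A. Carlen, I.~Jauslin and E.~H. Lieb, \emph{Analysis of a simple equation for the ground state of the Bose gas II: Monotonicity, convexity and condensate fraction}, SIAM J. Math. Anal. \textbf{53} (2021), 5322--5360. Statements are quoted from arXiv:2010.13882.

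\bibitem[Ja22]{Ja22}
I.~Jauslin, \emph{Review of a Simplified Approach to study the Bose gas at all densities}, arXiv:2202.07637.

\bibitem[Ja23]{Ja23}
I.~Jauslin, \emph{An introduction to Lieb's Simplified approach to the Bose gas}, arXiv:2308.00290.

\bibitem[Li63]{Li63}
E.~H. Lieb, \emph{Simplified approach to the ground-state energy of an imperfect Bose gas}, Phys. Rev. \textbf{130} (1963), 2518--2528.

\bibitem[LSSY05]{LSSY05}
E.~H. Lieb, R.~Seiringer, J.~P. Solovej and J.~Yngvason, \emph{The mathematics of the Bose gas and its condensation}, Birkh\"auser, Basel, 2005.

\bibitem[Mi62]{Mi62}
G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\end{thebibliography}

\end{document}
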